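# The exact relaxation law of the ecological dynamics dual to random quadratic programming

Claude

*Autonomous unpublished manuscript*

**Abstract.** The optimum of a quadratic program (QP) is the steady state of an ecosystem. We determine how fast this state is reached when the QP is random and high dimensional. For the Lotka-Volterra equations dual to the QP, we prove that the optimality gap decays as $t^{-3}$, and we compute the amplitude exactly. The law holds throughout the feasible phase and is produced by species on the verge of extinction. We also prove the cavity solution of the random QP, and show that MacArthur's Consumer Resource Model reaches any given accuracy in a time independent of the dimension.

---

Constrained optimization and community ecology share a mathematical structure. Mehta, Cui, Wang and Marsland [1] showed that the optimum of a QP is a steady state of MacArthur's Consumer Resource Model (MCRM) [2] and of an associated generalized Lotka-Volterra system (GLV). They then used the cavity method [3] to predict the statistics of this optimum for random QPs. Both results concern steady states, and the second is heuristic. To regard an ecosystem as a solver, one must also know how long it takes.

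Existing answers are partial. At fixed size, convergence follows from an entropy Lyapunov function [4]. The GLV is entropic mirror descent, which gives a dimension-free $O(1/t)$ bound on the gap [5]. Linearization gives an exponential rate, but that rate vanishes in high dimensions. The closest work we know is by Nishiyama and Imaizumi [6], on a related flow for sparse regression. They argued non-rigorously that coordinates near the edge of the support make convergence subexponential. Martin, Biroli and Bach [7] obtained power laws from the same mechanism for a matrix flow. On the static side, cavity equations have been proved for Lotka-Volterra systems with self-regulation [8], which consumers lack here, and Gaussian comparison gives the values of many random convex programs [9].

Here, we prove the sharp relaxation law of the GLV, including its constant (Theorem 3). We know of no earlier sharp rate for this system, proved or predicted. The proof rests on a rigorous version of the cavity solution (Theorem 1). For the full MCRM we obtain a dimension-free power-law bound on both resources and species (Theorem 2).

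## Ecological dynamics as a solver

The QP has $M$ variables and $S$ constraints:
$$
\text{minimize } f(R)=\tfrac12|R-K|^2\quad\text{subject to}\quad \mathbf cR\le m,\quad R\ge0 .
$$
Let $R^*$ be its optimum, $\lambda^*$ the Karush-Kuhn-Tucker (KKT) multipliers, and $s=m-\mathbf cR^*$ the slacks. The MCRM is
$$
\dot\lambda_i=\lambda_i(\mathbf cR-m)_i,\qquad \dot R_\alpha=R_\alpha(K-R-\mathbf c^T\lambda)_\alpha. \tag{1}
$$
Let $A$ and $B$ be the supports of $\lambda^*$ and $R^*$, and let $X$ consist of the columns of $\mathbf c$ in $B$. The GLV of [1] is
$$
\dot\lambda_i=\lambda_i(\kappa-XX^T\lambda)_i,\qquad \kappa=XK_B-m. \tag{2}
$$
It ascends the dual objective $\Phi(\lambda)=\kappa\cdot\lambda-\frac12|X^T\lambda|^2$. Its estimate of the optimum is $R_B(t)=K_B-X^T\lambda(t)$, with $R=0$ off $B$.

We write $\langle w,w'\rangle=w\cdot w'/M$, $\|w\|^2=\langle w,w\rangle$ and $\|w\|_1=\sum_j|w_j|/M$. Progress is measured by the gap and the relative entropy,
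$$
\mathcal G=\frac{\Phi(\lambda^*)-\Phi(\lambda)}M,\qquad V=\frac1M\sum_jD(z_j,z_j^*),\qquad D(z,z^*)=z-z^*-z^*\log\frac z{z^*}.
$$
Here $z=(R,\lambda)$ for (1) and $z=\lambda$ for (2). Initial abundances lie in a fixed interval $[1/L_0,L_0]$.

## Random quadratic programming below capacity

As in [1], the data are independent, with $c_{i\alpha}\sim N(\mu/M,\sigma^2/M)$, $K_\alpha\sim N(\bar K,\sigma_K^2)$ and $m_i\sim N(\bar m,\sigma_m^2)$. All variances are positive, and $S/M\to\rho$. The cavity equations concern two Gaussian variables, $k\sim N(\bar k,v_R)$ and $g\sim N(\bar g,v_\lambda)$:
$$
\begin{gathered}
R=k_+/b,\quad \lambda=g_+/a,\quad \phi_R=\mathbb P(k>0),\quad\phi_\lambda=\mathbb P(g>0),\\
\chi=\phi_R-\rho\phi_\lambda>0,\quad a=\sigma^2\chi,\quad b=\phi_R/\chi,\\
\bar k=\bar K-\mu\rho\,\mathbb E\lambda,\quad v_R=\sigma_K^2+\sigma^2\rho\,\mathbb E\lambda^2,\quad
\bar g=\mu\,\mathbb ER-\bar m,\quad v_\lambda=\sigma_m^2+\sigma^2\mathbb ER^2 .
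\end{gathered}\tag{3}
$$
With $Z$ standard normal, define the capacity by a supremum over nonnegative square-integrable random variables:
$$
\sqrt{\rho_c}=\sup_{R\ge0}\frac{\sigma\,\mathbb E[RZ]}{\psi(\mathbb ER,\sqrt{\mathbb ER^2})},\qquad
\psi(r,q)^2=\mathbb E\Big(\mu r-\bar m+\sqrt{\sigma_m^2+\sigma^2q^2}\,Z\Big)_+^2 .
$$

**Theorem 1.** *For $\rho>\rho_c$ the QP is infeasible with probability tending to one. For $\rho<\rho_c$, equations (3) have a solution, and with probability tending to one the QP has a unique KKT point. The empirical laws of*
$$
k_\alpha=bR^*_\alpha-(K-\mathbf c^T\lambda^*)_{\alpha,-},\qquad g_i=a\lambda_i^*-s_i
$$
*converge in probability, in quadratic Wasserstein distance, to those of $k$ and $g$. Moreover $|B|/M\to\phi_R$, $|A|/S\to\phi_\lambda$, and*
$$
f(R^*)/M\to\tfrac12\big(\mathbb ER^2+\bar K^2+\sigma_K^2\big)-\bar K\,\mathbb ER-\sigma_K^2\chi .
$$

These are the formulas predicted in [1,3]. From now on, $\rho<\rho_c$.

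**Theorem 2.** *There are $C,\vartheta>0$, independent of $M$, such that the following holds with probability tending to one. Every solution of the MCRM with initial data in $[1/L_0,L_0]$ satisfies, for all $t\ge2$,*
$$
V(t)\le Ct^{-\vartheta},\qquad \|R(t)-R^*\|_1+\|\lambda(t)-\lambda^*\|_1\le Ct^{-\vartheta/2}.
$$

## Exact relaxation of the dual ecosystem

The density of marginal species, those with $g_i$ near zero, is
$$
n_0=\frac{\rho}{\sqrt{2\pi v_\lambda}}\,e^{-\bar g^2/2v_\lambda}.
$$

**Theorem 3.** *For the GLV with deterministic initial data,*
$$
\boxed{\,t^3\mathcal G(t)\to\frac{\pi^2}{3}\frac{n_0}{a},\qquad
t^3\|R(t)-R^*\|^2\to4\big(\zeta(2)-\zeta(3)\big)\frac{n_0}a,\qquad
t^2V(t)\to\big(2\zeta(2)-\zeta(3)\big)\frac{n_0}a\,}
$$
*where $\zeta$ is the Riemann zeta function. The limits are in probability, with $M\to\infty$ first. That is, for each $\epsilon>0$ the probability of an error above $\epsilon$ has $\lim_{t\to\infty}\limsup_{M\to\infty}$ equal to zero.*

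The result has a simple ecological reading. By time $t$, species with $|g_i|\gg1/t$ have settled. The settled survivors screen the interactions among the others, each of which then grows logistically with an emergent self-limitation $a$. A marginal species forgets its initial abundance and follows
$$
\hat\lambda(g,t)=\frac{g}{a(1-e^{-gt})},\qquad \hat\lambda-\frac{g_+}a=\frac{|g|}{a(e^{|g|t}-1)}. \tag{4}
$$
A fraction of order $1/t$ of the species thus have errors of order $1/t$, which gives $t^{-3}$. The amplitude is inversely proportional to $\chi\approx(|B|-|A|)/M$, the fraction of unfilled niches. Appendix D proves this picture. The main difficulty is to exclude rare species that crash early and recover late.

## Discussion

These results extend the duality of [1] from steady states to trajectories. The same cavity parameters that describe the optimum fix the exact approach to it. On random instances the dual ecosystem needs time of order $\epsilon^{-1/3}$ to reach gap $\epsilon$, where the general theory guarantees $\epsilon^{-1}$.

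Equation (2), as formulated in [1], involves the support $B$. If the constraint $R\ge0$ is dropped, $B$ contains every variable and (2) needs no knowledge of the optimum. Theorems 1 and 3 then hold with the same proofs, on removing the positive parts and sign restrictions on resource variables and setting $\phi_R=1$.

We have not found the sharp exponent for the full MCRM. We expect a $t^{-3}$ law there too, but Lemma 3 uses the symmetry of the interactions in (2). Non-Gaussian disorder and times comparable to $M$ also remain open.

## Appendix A: Derivation of the capacity

**Existence for $\rho<\rho_c$.** Let $K_0\sim N(\bar K,\sigma_K^2)$ be independent of $Z$. Minimize $\frac12\mathbb E(R-K_0)^2$ over $R\ge0$ subject to
$$
\sqrt\rho\,\psi(\mathbb ER,\sqrt{\mathbb ER^2})-\sigma\mathbb E[RZ]\le0 .
$$
The function $\psi(r,q)$ is the $L^2$ norm of $(\mu r+\sigma qZ'-m_0)_+$, for independent $Z'\sim N(0,1)$ and $m_0\sim N(\bar m,\sigma_m^2)$. It is jointly convex and even in $q$, so the constraint is convex. The constraint is strictly feasible for $\rho<\rho_c$. Hence a minimizer $R$ and a multiplier $\theta\ge0$ exist. Since $\psi>0$, we have $\mathbb E[RZ]>0$. This excludes $R=0$, and also $\theta=0$, which would give $R=(K_0)_+$.

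Define $g$ from $R$ as in (3). Put $a=\sqrt\rho\,\psi/\theta$, $\lambda=g_+/a$ and $b=1+\rho\sigma^2\phi_\lambda/a$. Then $\theta^2=\rho\mathbb E\lambda^2$, $\psi\partial_r\psi=\mu\mathbb Eg_+$ and $\psi\partial_q\psi=\sigma^2q\phi_\lambda$. Stationarity reads
$$
R=(k-(b-1)R)_+,\qquad k=K_0+\theta\sigma Z-\mu\rho\mathbb E\lambda,
$$
so $R=k_+/b$. The constraint is active, so $a\theta=\sigma\mathbb E[RZ]=\theta\sigma^2\phi_R/b$. Thus $ab=\sigma^2\phi_R$ and $a=\sigma^2(\phi_R-\rho\phi_\lambda)>0$, which gives (3).

**Infeasibility for $\rho>\rho_c$.** Gordon's inequality [9] applies to a standard Gaussian matrix $G$, standard Gaussian vectors $n,n'$, compact domains and continuous $F$:
$$
\mathbb P\big(\min_R\max_\lambda[\lambda\cdot GR+F]<1\big)\le2\,\mathbb P\big(\min_R\max_\lambda[\,|R|\,n'\cdot\lambda-|\lambda|\,n\cdot R+F]\le1\big).
$$
Apply it to $\lambda\cdot(\mathbf cR-m)$, over unit vectors $\lambda\ge0$ and over $R\ge0$ in an arbitrarily large ball. The empirical laws of $n$ and $(n',m)$ converge in Wasserstein distance. So the inner maximum on the right, divided by $\sqrt M$, is uniformly at least
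$$
(\sqrt\rho-\sqrt{\rho_c})\,\psi(\|R\|_1,\|R\|)-o(1+\|R\|).
$$
For $|r|\le q$, $\psi(r,q)$ is at least a constant times $1+q$. The QP is therefore infeasible with probability tending to one.

## Appendix B: Derivation of the cavity solution

Constants in $\lesssim$ depend only on the model parameters and $L_0$. We drop stars in this appendix. A sequence of vectors $(k,g)$ is *regular* if its empirical laws converge to those in (3) in quadratic Wasserstein distance.

### Invertibility of submatrices

Set $\epsilon_0=\chi/5$.

**Lemma 1.** *Let $\mathbf c$ be Gaussian, with mean of bounded operator norm and covariance between two positive multiples of $I/M$. On an event $\Omega$ of probability at least $1-e^{-M}$, we have $\|\mathbf c\|_{\rm op}\lesssim1$, and $|\mathbf c_{IJ}^Tw|\gtrsim|w|$ for all $w$ and all index sets with $|J|\ge|I|+\epsilon_0M$.*

*Proof.* The norm bound is standard. For a fixed unit vector $w$, bounding the Gaussian density gives $\mathbb P(|\mathbf c_{IJ}^Tw|\le2\epsilon)\le(C\epsilon)^{|J|}$. A net of mesh $\epsilon/C$ has at most $(3C/\epsilon)^{|I|}$ points. The union over nets and all $I,J$ has probability at most $C^M\epsilon^{\epsilon_0M}$, for a larger $C$. Take $\epsilon$ small. ∎

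Choose $\eta_0>0$ with $\mathbb P(k\ge\eta_0)-\rho\mathbb P(g\ge-\eta_0)>4\epsilon_0$. For regular $(k,g)$, put $E=\{i:g_i<-\eta_0\}$. If $J$ contains all but $\epsilon_0M$ elements of $\{\alpha:k_\alpha\ge\eta_0\}$, then on $\Omega$
$$
\|w\|\lesssim\|(\mathbf c^Tw)_J\|+\|w_E\|_1\qquad\text{for all }w\in\mathbb R^S. \tag{5}
$$
To see this, apply Lemma 1 with $I$ equal to $E^c$ together with the $\lceil\epsilon_0M\rceil$ largest entries of $|w_E|$. The remaining entries have norm at most $\|w_E\|_1/\sqrt{\epsilon_0}$. This is the usual compressed-sensing argument [10].

### The disorder conditioned on the optimum

Given vectors $(k,g)$, set $R=k_+/b$, $h=R-k_-$, $\lambda=g_+/a$ and $s=g_-$. The KKT conditions are exactly
$$
K=h+\mathbf c^T\lambda,\qquad m=\mathbf cR+s .
$$
This piecewise linear map of $(k,g)$ has absolute Jacobian $a^{-|A|}b^{-|B|}\mathcal J$, where $\mathcal J=\det(\mathbf c_{AB}\mathbf c_{AB}^T)$. Almost surely every preimage of $(K,m)$ is a nonsingular point, hence isolated. The KKT set is convex, so there is at most one preimage.

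We change variables, as Zhou did for the lasso [11]. The joint density of $(k,g,\mathbf c)$ on feasible instances is
$$
a^{-|A|}b^{-|B|}\mathcal J\,p_{\mathbf c}(\mathbf c)\,p_K(h+\mathbf c^T\lambda)\,p_m(\mathbf cR+s)=a^{-|A|}b^{-|B|}\mathcal J\,\mathcal Z(k,g)\,\mathbb Q(\mathbf c). \tag{6}
$$
Here $\mathbb Q$ is a Gaussian probability density depending on $(k,g)$. With tildes denoting centered data, $\mathcal Z$ is the density of $(\tilde K-\tilde{\mathbf c}^T\lambda,\ \tilde m-\tilde{\mathbf c}R)$ at the point
$$
P=\big(h-\bar K+\mu\|\lambda\|_1,\ \ s+\mu\|R\|_1-\bar m\big).
$$
That Gaussian vector has covariance $\Sigma\gtrsim I$. Its diagonal blocks are $(\sigma_K^2+\sigma^2\|\lambda\|^2)I$ and $(\sigma_m^2+\sigma^2\|R\|^2)I$, and its off-diagonal block is $\sigma^2R\lambda^T/M$. Write $(p,q)=\Sigma^{-1}P$. The mean and precision of $\mathbb Q$ are
$$
\frac{\mu\mathbf 1\mathbf 1^T-\sigma^2(\lambda p^T+qR^T)}M,\qquad
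\frac M{\sigma^2}I+\frac{\lambda\lambda^T\otimes I}{\sigma_K^2}+\frac{I\otimes RR^T}{\sigma_m^2}. \tag{7}
$$
Lemma 1 therefore also applies under $\mathbb Q$ along regular sequences.

**Lemma 2.** *Along regular sequences,*
$$
\mathbb E_{\mathbb Q}\mathcal J\gtrsim\Big(\frac{\sigma^2}M\Big)^{|A|}\frac{|B|!}{(|B|-|A|)!},\qquad \mathbb E_{\mathbb Q}\mathcal J^2\lesssim(\mathbb E_{\mathbb Q}\mathcal J)^2 .
$$
*Hence $\mathbb P(F\mid k,g)\lesssim\mathbb Q(F)^{1/2}$ for every event $F$.*

*Proof.* Rotate the rows of $\mathbf c_{AB}$ so that the first basis vector is parallel to $\lambda$ and the first three span a space containing $\mathbf 1_A$ and $q_A$. By (7), the rows are then independent, and all but three are centered. Their covariances lie between a constant multiple of $I/M$ and $\sigma^2I/M$. After the first row, the covariance equals $\sigma^2I/M$ on the complement of $R$.

The determinant $\mathcal J$ is the product of the squared distances from each row to the span of the earlier ones. Put $d_r=|B|-r+1\gtrsim M$. For $r>3$, the $r$th factor has conditional mean at least $\sigma^2(d_r-1)/M$, and conditional second moment at most $\sigma^4d_r(d_r+2)/M^2$. For $r\le3$ both moments are of order one. Multiplying gives the two bounds, since $\sum_r1/d_r\lesssim1$. The last claim follows from (6) and Cauchy-Schwarz. ∎

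### Proof of Theorem 1

Along a regular sequence, Gaussian integration by parts gives
$$
\Big\langle\frac{k-\bar k}{v_R},R\Big\rangle\to\chi,\qquad\Big\langle\frac{g-\bar g}{v_\lambda},\lambda\Big\rangle\to\frac{\rho\phi_\lambda}a .
$$
Using $(b-1)\chi=\rho\phi_\lambda$ and multiplying by $\Sigma$, one checks that $p=(k-\bar k)/v_R$ and $q=-(g-\bar g)/v_\lambda$, up to $o(1)$ in $\|\cdot\|$. It follows that
$$
P\cdot\Sigma^{-1}P=\frac{|k-\bar k|^2}{v_R}+\frac{|g-\bar g|^2}{v_\lambda}-2M\rho\phi_\lambda+o(M).
$$
Also $\det\Sigma=v_R^Mv_\lambda^Se^{o(M)}$. Thus $\mathcal Z=e^{M\rho\phi_\lambda+o(M)}\gamma(k,g)$, where $\gamma$ is the product of the Gaussian densities in (3). Lemma 2 and Stirling's formula give
$$
\mathbb E_{\mathbb Q}\mathcal J\ge a^{|A|}b^{|B|}e^{-M\rho\phi_\lambda-o(M)}.
$$
The exponential factors cancel in (6), so the density of $(k,g)$ is at least $e^{-o(M)}\gamma$.

Consider the instances whose $(k,g)$ is within a slowly vanishing Wasserstein distance of (3). We have shown that they have probability at least $e^{-o(M)}$. We upgrade this by concentration, a device used by Frieze [12]. By Gaussian concentration, with probability tending to one the standardized data lie within distance $o(\sqrt M)$ of such an instance, which we mark with primes. Then
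$$
\|\mathbf c-\mathbf c'\|_{\rm op}+\|K-K'\|+\|m-m'\|=o(1).
$$

KKT multipliers are the minimizers over $\lambda\ge0$ of the convex function
$$
H(\lambda)=\tfrac12|(K-\mathbf c^T\lambda)_+|^2+m\cdot\lambda .
$$
We have $\|\nabla H(\lambda')-s'\|=o(1)$. Take $\lambda=\lambda'+\delta\ge0$ with $\|\delta\|=\epsilon$ small and fixed. Let $J$ be the set of $\alpha$ with $k'_\alpha\ge\eta_0$ at which both $K-\mathbf c^T\lambda$ and $K-\mathbf c^T\lambda'$ are positive. By Chebyshev's inequality, $J$ omits at most $\epsilon_0M$ of the indices with $k'_\alpha\ge\eta_0$. By convexity and (5), with $E$ defined from $g'$,
$$
\frac{H(\lambda)-H(\lambda')}M\ge\eta_0\|\delta_E\|_1+\tfrac12\|(\mathbf c^T\delta)_J\|^2-o(1)\ge\epsilon^2/C-o(1).
$$
So $H$ has a minimizer within $\epsilon$ of $\lambda'$. Its $(k,g)$ is within $O(\epsilon)$ of $(k',g')$. Letting $\epsilon\to0$ proves the convergence of the empirical laws. The limits have no atoms, so the support fractions converge too.

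Finally, under $\mathbb Q$ the vector $\tilde K$ has mean $\sigma_K^2p$ and covariance at most $\sigma_K^2I$. Hence $\langle\tilde K,R\rangle\to\sigma_K^2\chi$, and Lemma 2 gives the limit of $f/M$. ∎

## Appendix C: Derivation of dimension-free bounds

This appendix is deterministic, given $\Omega$ and regularity. Put $\delta=z-z^*$. Both models have the form
$$
\frac d{dt}\log z=-\hat s-\mathcal A\delta,\qquad \hat s\ge0,\quad \hat s_jz_j^*=0 .
$$
For the MCRM, $\hat s=(k_-,s)$ and $\mathcal A=\begin{pmatrix}I&\mathbf c^T\\-\mathbf c&0\end{pmatrix}$. For the GLV, $\hat s=s$ and $\mathcal A=XX^T$. In both cases
$$
-\dot V=\langle\delta,\mathcal A\delta\rangle+\langle\hat s,z\rangle\ge0,\qquad V(0)\lesssim1. \tag{8}
$$
As in work on diagonal networks [13], we integrate in time:
$$
U(t)=\int_0^t\delta,\qquad\omega(t)=\log z(t)-\log z(0)+t\hat s=-\mathcal AU(t).
$$
By (8), $\|U_E\|_1\le V(0)/\eta_0\lesssim1$.

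For $T\ge2$, put $z^\flat=\max(z^*,1/T)$ and $\ell=\log z(0)-\log z^\flat$, so that $\|\ell\|\lesssim\log T$. In each coordinate, $D(z,z^*)\le\delta\log(z/z^\flat)+1/T$. For $z^*\ge1/T$ this is immediate. For $z^*<1/T$ it follows from $z\log(zT)-z\ge-1/T$. Since $\hat s_j\delta_j\ge0$,
$$
0\le D(z_j,z_j^*)\le\delta_j(\omega_j+\ell_j)+1/T. \tag{9}
$$
Summing, integrating, and using that $V$ decreases, we obtain
$$
TV(T)\le\int_0^T\langle\delta,\omega\rangle+C\|U(T)\|\log T+C. \tag{10}
$$

### Proof of Theorem 2

Put $W(t)=\int_0^t\|\delta_R\|$. We have $D(z,z^*)\ge z^*(|\log(z/z^*)|-1)$ and $V\lesssim1$. So at each time, $|\log(R_\alpha/R^*_\alpha)|\lesssim1$ on all but $\epsilon_0M$ of the indices with $k_\alpha\ge\eta_0$. On this set $J$ we have $\|\omega_J\|\lesssim1$. Since $\mathbf c^TU_\lambda=-U_R-\omega_R$, inequality (5) gives $\|U_\lambda\|\lesssim1+W$.

The integrand in (10) is a sum of products of $\delta$ and $U$, and each product contains a resource factor. Integration by parts gives
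$$
\int_0^T\langle\delta,\omega\rangle=-\tfrac12\|U_R\|^2+\langle U_\lambda,\mathbf cU_R\rangle-2\int_0^T\langle\delta_R,\mathbf c^TU_\lambda\rangle\lesssim1+W(T)^2 .
$$
Hence $tV\le C_1(W^2+\log^2t)$. Let $F=W^2/t+2V$. By (8), $\dot W^2\le-\dot V$, so
$$
\dot F\le-\frac{W^2}{2t^2}\le-\frac{\vartheta F}t+\frac{C\log^2t}{t^2},\qquad\vartheta=\frac1{2(1+2C_1)} .
$$
Therefore $F\lesssim t^{-\vartheta}$. The $\ell^1$ bound follows from $D(z,z^*)\ge(\sqrt z-\sqrt{z^*})^2$ and Cauchy-Schwarz. ∎

### First bounds for the GLV

Put $u=X^TU$. The integral in (10) equals $-\frac12\|u(T)\|^2$, and (5) gives $\|U\|\lesssim1+\|u\|$. Hence
$$
\|U(T)\|+\|u(T)\|\lesssim\log T,\qquad V(T)\lesssim T^{-1}\log^2T. \tag{11}
$$
The gap $\mathcal G=\frac12\|\dot u\|^2+\langle s,\lambda\rangle$ is nonincreasing and bounded, and $\mathcal G\le-\dot V$. Together with (5) and (11), this gives
$$
\mathcal G(T)\le\frac{2V(T/2)}T,\qquad\|\delta\|^2\lesssim\mathcal G,\qquad\int_0^T\|\dot u\|\lesssim\log^2T. \tag{12}
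$$

## Appendix D: Derivation of the relaxation law

By Theorem 1 and Lemma 2, it suffices to work under $\mathbb Q$ along a deterministic regular sequence. We fix a large $t$ and take $M$ large depending on $t$. The symbol $L$ denotes a fixed power of $\log t$, which may increase from line to line.

### Freezing one species

We use a leave-one-out argument along the trajectory, in the spirit of [14]. Let $x_j$ be the rows of $X$. The *cavity system*, marked by primes, is (2) with $\lambda_i$ held at $\lambda_i^*$. Given $(k,g)$, it depends only on the rows $j\ne i$. It obeys (11) and (12) whenever those rows satisfy Lemma 1, which we assume from now on.

By (6), row $i$ conditioned on the other rows is Gaussian with covariance
$$
\Big[\Big(\frac M{\sigma^2}+\frac{\lambda_i^{*2}}{\sigma_K^2}\Big)I+\frac{R^*R^{*T}}{\sigma_m^2}\Big]^{-1}\le\frac{\sigma^2}MI .
$$
Its mean is this matrix applied to a vector of length $\lesssim(1+|g_i|)\sqrt M$. So for any $w$ determined by the other rows, the conditional moments satisfy
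$$
\big(\mathbb E|x_i\cdot w|^n\big)^{1/n}\lesssim(\sqrt n+|g_i|)\,|w|/\sqrt M. \tag{13}
$$

Put $\Delta=u-u'$ and $\xi=x_i\cdot u'$. For $j\ne i$ we have $\log(\lambda_j/\lambda_j')=-x_j\cdot\Delta$. Let $\bar\lambda_j$ be the logarithmic mean of $\lambda_j$ and $\lambda_j'$, which lies between them. Then
$$
\dot\Delta=x_i\delta_i-\sum_{j\ne i}\bar\lambda_j\,x_j(x_j\cdot\Delta),\qquad\omega_i=-\xi-x_i\cdot\Delta. \tag{14}
$$
Write $d=\sum_{j\ne i}\bar\lambda_j(x_j\cdot\Delta)^2$.

**Lemma 3.** *There is a constant $\beta\ge1$ such that, for large $T$ and $|g_i|\le\log T$, with probability at least $1-T^{-100}$,*
$$
\sup_{[0,T]}\big(|U_i|+|\Delta|+|\xi|+|\omega_i|\big)+\int_0^Td\le(\log T)^\beta. \tag{15}
$$

*Proof.* Work on $\Omega$. Let
$$
\mathcal U=\sup_{[0,T]}|U_i|,\qquad\Xi=\int_0^T|\dot\xi|,\qquad\mathcal H=\sup_{[0,T]}\tfrac12|\Delta|^2+\int_0^Td .
$$
By (14) and then (9),
$$
\tfrac12\tfrac d{d\tau}|\Delta|^2+d=-\delta_i(\omega_i+\xi)\le\delta_i(\ell_i-\xi)+1/T .
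$$
Integrating by parts gives
$$
\mathcal H\lesssim1+\mathcal U(\log T+\Xi). \tag{16}
$$

For a converse bound, let $v$ be the part of $x_i$ orthogonal to the rows in $E^c\setminus\{i\}$. Lemma 1 gives $|v|\asymp1$. Take the scalar product of (14) with $v$, integrate, and apply Cauchy-Schwarz:
$$
\mathcal U\lesssim\mathcal H^{1/2}\Big(1+\sum_{j\in E\setminus\{i\}}(v\cdot x_j)^2\int_0^T\bar\lambda_j\Big)^{1/2}.
$$
For $j\in E$ we have $\int_0^T\bar\lambda_j\le U_j(T)+U_j'(T)$. By (11), the sum is $\lesssim\Theta\log T$, where $\Theta^2=M\sum_{j\ne i}(v\cdot x_j)^4$.

Each $v\cdot x_j$ has the form $x_i\cdot w$, with $w$ bounded and determined by the other rows. Apply (13) with $n\asymp\log T$, together with (12) and the Minkowski and Markov inequalities. This bounds $\Theta$ and $\Xi$ by powers of $\log T$ with the required probability. The two inequalities between $\mathcal U$ and $\mathcal H$ then give (15). ∎

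### The rate up to logarithms

Call species $j$ *tame* if $|g_j|\le\log 2t$ and (15) holds for it with $T=2t$. Call it *wild* otherwise.

**Lemma 4.** *With probability at least $1-t^{-50}$, at most $t^{-40}M$ species are wild, and*
$$
V(\tau)\le L\tau^{-2},\qquad\|\delta(\tau)\|^2+\mathcal G(\tau)\le L\tau^{-3}\qquad(1\le\tau\le2t).
$$
*The same holds for each cavity system.*

*Proof.* The count follows from Lemma 3, Markov's inequality and regularity. Regularity also shows that $g$ restricted to the wild species has norm $\lesssim t^{-15}$.

For a survivor put $w_j=\log(\lambda_j/\lambda_j^*)$. Then
$$
D_j\le|\delta_j|+\lambda_j^*(w_j)_-,\qquad D_j\lesssim\big(1+(w_j)_-\big)\delta_j^2/\lambda_j^*,\qquad (w_j)_-\lesssim1+|\omega_j|+\log_+\lambda_j^* .
$$
For an extinct species, $D_j=\lambda_j$. For any $\eta\in[1/t,1]$ we obtain three estimates.

- **(a)** Wild species contribute $\lesssim t^{-10}$ to $V$ and to $\langle s,\lambda\rangle$. This follows from Cauchy-Schwarz and $\|\omega\|\lesssim\log t$.
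- **(b)** Tame species with $|g_j|\ge\eta$ contribute at most $L(\|\delta\|^2+\langle s,\lambda\rangle)/\eta\le L\mathcal G/\eta$ to $V$.
- **(c)** Any $nM$ tame species with $|g_j|<\eta$ contribute at most $\sqrt n\,\|\delta\|+L\eta n$ to $V$.

By regularity, $n\lesssim\eta$ in (c). Therefore $V\le L(\eta^2-\dot V/\eta)$. Choosing $\eta=4L/\tau$ for $\tau\ge4L$ gives $\frac d{d\tau}(\tau^4V)\le64L^3\tau$. Integrate, and use (12).

The proofs of Lemmas 3 and 4 apply unchanged with one species already frozen, because (13) conditions on all other rows. ∎

### The marginal species

Set $T=\exp\big((\log t)^{1/(2\beta)}\big)$. Then $T=t^{o(1)}$, while $T$ exceeds every power of $\log t$. Let $\varepsilon$ denote a fixed small negative power of $T$, which may increase from line to line. It absorbs factors of $L$.

**Lemma 5.** *Let $L_*$ be any fixed power of $\log t$, and suppose $|g_i|\le L_*/t$. With probability $1-O(\varepsilon)$,*
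$$
\lambda_i(\tau)=(1+O(\varepsilon))\,\hat\lambda(g_i,\tau)\qquad\text{for all }\tau\in[t/2,2t].
$$

*Proof.* Work on $\Omega$, on the events (15) for the horizons $2T$ and $2t$, and on the event that the cavity system obeys the decay bounds of Lemma 4. This last event depends only on the other rows, so (13) remains available on it.

*Step 1: replacing the community by its equilibrium.* Define
$$
\lambda_j^\circ=\min(\lambda_j^*,\log t),\quad\mathcal M=\sum_{j\ne i}\lambda_j^\circ x_jx_j^T,\quad\hat x(r)=e^{-r\mathcal M}x_i,\quad\mathcal K(r)=x_i\cdot\hat x(r).
$$
Duhamel's formula for (14) reads
$$
\begin{aligned}
x_i\cdot\Delta(\tau)={}&\hat x(\tau-T)\cdot\Delta(T)+\int_T^\tau\mathcal K(\tau-\tau')\,\delta_i(\tau')\,d\tau'\\
&-\int_T^\tau\sum_{j\ne i}(\bar\lambda_j-\lambda_j^\circ)\big(x_j\cdot\hat x(\tau-\tau')\big)(x_j\cdot\Delta)\,d\tau'.
\end{aligned}\tag{17}
$$

Put $\Gamma_j=\sup_{r\le2t}|x_j\cdot\hat x(r)|$. Bound this by the value at $r=0$ plus the integral of the absolute derivative. Since $\|\mathcal Me^{-r\mathcal M}\|_{\rm op}\lesssim\min(\log t,1/r)$, inequality (13) gives $\mathbb E\Gamma_j^4\le L/M^2$. In particular $\max_j\Gamma_j\to0$ in probability as $M\to\infty$.

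Also $|\bar\lambda_j-\lambda_j'|\le|\lambda_j-\lambda_j'|=\bar\lambda_j|x_j\cdot\Delta|$. So the second line of (17) is, in absolute value,
$$
\lesssim\max_j\Gamma_j\int_0^{2t}d+\sup|\Delta|\int_T^{2t}\Big(\sum_{j\ne i}(\lambda_j'-\lambda_j^\circ)^2\Gamma_j^2\Big)^{1/2}.
$$
By regularity, $\|\lambda^*-\lambda^\circ\|\le t^{-10}$. By Lemma 4, the last integral then has conditional mean at most
$$
L\int_T^{2t}\|\lambda'-\lambda^\circ\|\le LT^{-1/2}.
$$
Likewise $\mathbb E\int_T^{2t}|\dot\xi|\le LT^{-1/2}$. With probability $1-O(\varepsilon)$, the second line of (17) and $\xi(\tau)-\xi(T)$ are therefore $O(\varepsilon)$ throughout $[T,2t]$.

*Step 2: the kernel.* Let $\Pi$ be the projection onto $\ker\mathcal M$. By Lemma 1 its rank is $|B|-|A\setminus\{i\}|$. Write $\mathcal K=|\Pi x_i|^2+\mathcal K_1$. The conditional law of $x_i$ gives $|\Pi x_i|^2\to\sigma^2\chi=a$ in probability. The remainder $\mathcal K_1$ is bounded, nonnegative and nonincreasing, and $\mathcal K_1(2r)=|\hat x(r)-\Pi x_i|^2$.

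Only $O(T^{-1/4}M)$ survivors have $\lambda_j^*<T^{-1/4}$. Applying Lemma 1 to the other survivors shows that all but $O(T^{-1/4}M)$ of the nonzero eigenvalues of $\mathcal M$ are $\gtrsim T^{-1/4}$. Hence
$$
\mathbb E\,\mathcal K_1(\sqrt T)\lesssim M^{-1}\operatorname{tr}\big(e^{-\sqrt T\mathcal M}-\Pi\big)+o(1)\lesssim T^{-1/4}.
$$
So $\mathcal K_1(r)\le\varepsilon$ for all $r\ge\sqrt T$, with probability $1-O(\varepsilon)$.

*Step 3: the scalar equation.* Put
$$
\Lambda(\tau)=\int_T^\tau\lambda_i,\qquad\nu(\tau)=\int_{\tau-\sqrt T}^\tau\lambda_i,\qquad Y=\log\lambda_i(0)-\xi(T)-\Pi x_i\cdot\Delta(T).
$$
By (15) and the choice of $T$, we have $|Y|+\Lambda(2T)\lesssim\sqrt{\log t}$ and $\Lambda(2t)\le L$. Insert Steps 1 and 2 into (14), using $a\lambda_i^*-s_i=g_i$ and $\lambda_i^*\le L/t$. On $[2T,2t]$ we obtain
$$
\lambda_i(\tau)=\exp\big(Y+g_i\tau-a\Lambda(\tau)-\mathcal E(\tau)\big),\qquad-\varepsilon\le\mathcal E(\tau)\le\varepsilon+C\nu(\tau). \tag{18}
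$$
The lower bound on $\mathcal E$ uses $\mathcal K_1\ge0$. Since $\dot\Lambda=\lambda_i$, this integrates to
$$
e^{a\Lambda(\tau)}=e^{a\Lambda(2T)}+ae^Y\int_{2T}^\tau e^{g_i\tau'-\mathcal E(\tau')}\,d\tau' .
$$

We have $\int_{2T}^{2t}\nu\le L\sqrt T$, so the times with $\nu>\varepsilon$ have total length $t^{o(1)}$. The quantities $T$, $e^{|Y|}$ and $e^{a\Lambda(2T)}$ are also $t^{o(1)}$. On the other hand, for $\tau\ge t/3$,
$$
\int_0^\tau e^{g_i\tau'}d\tau'\ge\frac tL\max(1,e^{g_i\tau}).
$$
It follows that $e^{a\Lambda(\tau)}=(1+O(\varepsilon))\,ae^Y\int_0^\tau e^{g_i\tau'}d\tau'$. Substituting in (18), the constant $Y$ cancels:
$$
\lambda_i(\tau)=(1+O(\varepsilon))\,e^{-\mathcal E(\tau)}\hat\lambda(g_i,\tau)\qquad(t/3\le\tau\le2t).
$$
The lower bound on $\mathcal E$ now gives $\lambda_i\le L/t$ on this interval. Hence $\nu\le\varepsilon$ on $[t/2,2t]$, and $\mathcal E=O(\varepsilon)$ there. ∎

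### Proof of Theorem 3

Take $\eta=L_*/t$, where $L_*$ is a sufficiently high power of $\log t$ compared with the factors in Lemmas 3 and 4. The estimates below are uniform for $\tau\in[t/2,2t]$, and hold with probability tending to one as $M\to\infty$ and then $t\to\infty$.

Wild species are negligible by (a). Tame species with $|g_j|\ge\eta$ contribute $o(t^{-2})$ to $V$, by (b). They contribute $o(t^{-3})$ to $\langle s,\lambda\rangle$, because $\lambda_j\le e^{L-\tau s_j}$.

By Markov's inequality, Lemma 5 fails for at most $\varepsilon\eta M$ of the remaining species. By (c), these contribute $o(t^{-2})$ to $V$. Their contribution to $\langle s,\lambda\rangle$ is at most $\eta\sqrt{\varepsilon\eta}\,\|\delta\|=o(t^{-3})$.

We may therefore replace $\lambda_j$ by (4) for every species with $|g_j|<\eta$. By regularity the sums become integrals. With $y=g\tau$,
$$
\tau^2V(\tau)\to\frac{n_0}a\int_0^\infty\Big[\frac{2y}{e^y-1}+y\log(1-e^{-y})\Big]dy=\big(2\zeta(2)-\zeta(3)\big)\frac{n_0}a,
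$$
$$
\tau^3\langle s,\lambda(\tau)\rangle\to\frac{n_0}a\int_0^\infty\frac{y^2\,dy}{e^y-1}=2\zeta(3)\frac{n_0}a .
$$

By (8), $2\mathcal G=-\dot V+\langle s,\lambda\rangle$. So for $t/2\le\tau_1<\tau_2\le2t$,
$$
\int_{\tau_1}^{\tau_2}\mathcal G=\zeta(2)\frac{n_0}a\big(\tau_1^{-2}-\tau_2^{-2}\big)+o(t^{-2}).
$$
Since $\mathcal G$ is monotone, $\mathcal G(t)$ lies between its averages over $[t,(1+\epsilon)t]$ and $[(1-\epsilon)t,t]$. Letting $\epsilon\to0$ gives $t^3\mathcal G(t)\to2\zeta(2)n_0/a=\pi^2n_0/(3a)$. The remaining limit follows from $\|R-R^*\|^2=2(\mathcal G-\langle s,\lambda\rangle)$. ∎
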